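\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Parity and the Division of Degrees of Freedom between Two Light Fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parity exchanges the fronts $x^+=0$ and $x^-=0$, and it has been proposed that each carries half of the degrees of freedom of a field. We determine which local divisions of the data are possible for free fields in four dimensions. Any regions and any position-dependent choice of components are allowed. We show that the number of prescribed components must be constant on each half-front, and we list all orthogonal divisions for every mass and spin. When the choice of components has limits at the ends of the null generators, an index theorem forces a massive fermion to be divided in even numbers of components, and all even numbers occur. The massive Dirac field then has exactly two parity-covariant divisions, supported on $x^0=\pm|x^3|$. Half of the components can be prescribed at every point of both fronts only for massive spins $3/2,7/2,\ldots$. Under the same hypothesis a massive boson has no parity-covariant division.
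\end{abstract}

\maketitle

In the front form of dynamics \cite{Dirac} a field is specified on the null plane $x^+=x^0+x^3=0$, which parity does not preserve. Sawicki and Ahluwalia \cite{SA} showed that parity carries the $(1/2,0)$ spinors adapted to $x^+$ into the $(0,1/2)$ spinors adapted to $x^-=x^0-x^3$. They concluded that a parity-covariant theory must be specified on both planes, with half of its degrees of freedom on each. Their sequel \cite{SA2} left open how this should be implemented.

The difficulty is that the fields on the two planes are not independent. One has to decide which part of the field to prescribe on each, so that the two parts can be chosen freely and together determine the solution. This paper addresses that problem for free fields of any mass and spin.

The question has a long history. Soper \cite{Soper} discussed parity in the front form in 1971. McCartor and Robertson \cite{MR} argued for the use of both planes, and Jacob \cite{Jacob} quantized on both in order to keep parity manifest. Heinzl and Werner \cite{HW} showed that one plane suffices for a massive field in two dimensions with suitable boundary conditions. Barnich, Majumdar, Speziale and Tan \cite{BMST} worked out the two-front formalism for a two-dimensional massless scalar. The closest rigorous result is due to Castrigiano, De Rosa and Moretti \cite{CDM}: the massive Dirac current defines a normalized projection-valued measure on every maximal achronal surface. This covers the existence of the four elementary divisions found below in the Dirac case, and we do not claim their existence as new. What we add is the converse, together with the treatment of divisions by components and of higher spin. We introduce the notation with spin $1/2$.

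Let $\Sigma^+$ be the plane $x^+=0$, with points $X=(a,x)$, where $a=x^-/2$ and $x\in\R^2$. Let $\Sigma^-$ be the plane $x^-=0$, with points $Y=(b,y)$, where $b=x^+/2$. For $\tau=\pm$, the \emph{half-fronts} $\Sigma^+_\tau$ and $\Sigma^-_\tau$ are defined by $\tau a>0$ and $\tau b>0$. A plane wave is $e^{-ipa-iqb+ik\cdot x}$, with
\begin{equation}
pq=M^2,\qquad M=\sqrt{m^2+|k|^2}.
\end{equation}
Both signs of the frequency are included.

The dynamical components on $\Sigma^\pm$ are $\psi_\pm=\frac12(1\pm\alpha_3)\psi$ \cite{CRY}. Up to a constant, the conserved charge is the integral of $|\psi_\pm|^2$ over $\Sigma^\pm$. The Dirac equation gives $p\,\psi_-=(\alpha_\perp\cdot k+\beta m)\psi_+$. In the chiral representation we use the basis $(R{\uparrow},L{\downarrow})$ for $\psi_+$ and its parity image $(L{\uparrow},R{\downarrow})$ for $\psi_-$. Then
\begin{equation}
\psi_-=\frac Mp\,U_m(k)\,\psi_+,\qquad
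U_m(k)=\frac1M\begin{pmatrix}m&-\bar\kappa\\ \kappa&m\end{pmatrix}\in SU(2),\qquad \kappa=k_1+ik_2 .
\label{U}
\end{equation}
This is a rotation of the Melosh type \cite{Melosh}.

For spin $j$ we take a symmetric multispinor that obeys the Dirac equation in each of its $2j$ indices \cite{BW}, and we project every index as above. The result lies in the spin-$j$ space $V$, with helicity basis $|h\rangle$. For $m=0$ we keep only $h=\pm j$, that is, the fields $(j,0)$ and $(0,j)$. We write $d=\dim V$, and $R_m(k)$ for the action of $U_m(k)$ on $V$.

The invariant norm becomes the $L^2$ norm when the projected field on $\Sigma^+$ is multiplied by $p^{1/2-j}$ for half-integer $j$ (fermions), or by $|p|^{1/2-j}$ for integer $j$ (bosons). On $\Sigma^-$ the same is done with $q$. We call the result the \emph{amplitude}, and locality will always refer to it. For $j=1/2$ it is $\psi_\pm$ itself.

Apply Eq.~(\ref{U}) to each index and change variables from $p$ to $q$. The amplitude $u$ on $\Sigma^+$ then determines the amplitude $Tu$ on $\Sigma^-$ by
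\begin{equation}
\widehat{Tu}(q,k)=(\sgn q)^{2j}\,\frac{M}{|q|}\,R_m(k)\,\hat u(M^2/q,k).
\label{T}
\end{equation}
The map $T:L^2(\Sigma^+;V)\to L^2(\Sigma^-;V)$ is unitary, so either plane carries the whole field. Up to a phase, parity exchanges the two amplitudes and reverses $x$. It can therefore be implemented on one plane, but only through the nonlocal operator $T$.

We need one more form of $T$. It uses the boost eigenfunctions $\chi_{\tau,\lambda}(a)=(\tau a)_+^{-1/2+i\lambda}$, $\lambda\in\R$, familiar from Rindler quantization \cite{Unruh}. As distributions,
\begin{equation}
\int e^{ipa}\chi_{\tau,\lambda}(a)\,da=\Gamma(\tfrac12+i\lambda)\,|p|^{-1/2-i\lambda}
\exp\!\left[\tfrac{i\pi}{2}\tau(\tfrac12+i\lambda)\sgn p\right].
\end{equation}
Expand in $\chi_{\tau,\lambda}$ on $\Sigma^+$ and in $\chi_{\tau',-\lambda}$ on $\Sigma^-$. Comparing the values of Eq.~(\ref{T}) at $q>0$ and at $q<0$, we find that $T$ acts at fixed $\lambda$ as
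\begin{equation}
T_\lambda=\frac{\Gamma(\frac12+i\lambda)}{\Gamma(\frac12-i\lambda)}\,M^{-2i\lambda}\,S(\lambda)\otimes R_m(k),\quad
S(\lambda)=\begin{cases}\sigma_2&\text{(fermions)},\\ \operatorname{sech}\pi\lambda-i\sigma_1\tanh\pi\lambda&\text{(bosons)}.\end{cases}
\label{Mellin}
\end{equation}
The Pauli matrices act on the labels $\tau,\tau'$. For fermions, $T$ thus maps amplitudes on $\Sigma^+_\tau$ onto amplitudes on $\Sigma^-_{-\tau}$. We call such a pair of half-fronts a \emph{sector}.

We can now pose the problem. A \emph{division} is a pair of measurable functions $P(X)$ and $Q(Y)$ whose values are orthogonal projections in $V$. They select the components to be prescribed at each point. Functions that agree almost everywhere are identified. The data of a solution are
\begin{equation}
Du=(Pu,\,QTu)\in\ran P\oplus\ran Q .
\end{equation}
A division is \emph{well posed} if $D$ is bijective. It is \emph{admissible} if $D$ is Fredholm, which allows for finitely many undetermined modes and finitely many constraints. It is \emph{orthogonal} if $D$ is unitary, or equivalently if
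\begin{equation}
P+T^\dagger QT=1.
\label{orth}
\end{equation}
For the quantized Dirac field, Eq.~(\ref{orth}) says that the operators prescribed on one plane anticommute with those on the other, and that together they generate the field algebra.

A division is \emph{parity covariant} if $Q(s,x)=P(s,-x)$. It is \emph{regular} if, for almost every $x$, the functions $P(s,x)$ and $Q(s,x)$ have limits as $s\to0^\pm$ and as $s\to\pm\infty$. Bounded variation along the null generators is enough for this, and no continuity in $x$ is required. We shall prove three statements.

\medskip\noindent
(A) \emph{In every admissible division, $P$ has a constant rank $r_\tau$ on $\Sigma^+_\tau$, $Q$ has a constant rank $r'_\tau$ on $\Sigma^-_\tau$, and}
\begin{equation}
r_\tau+r'_{-\tau}=d .
\label{rank}
\end{equation}
\emph{In particular, suppose that all components of a fermion are prescribed on a measurable subset of $\Sigma^+\cup\Sigma^-$, and none elsewhere. This division is admissible if and only if the subset is, up to measure zero, one of}
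\begin{equation}
x^+=0,\qquad x^-=0,\qquad x^0=|x^3|,\qquad x^0=-|x^3| .
\label{four}
\end{equation}

\medskip\noindent
(B) \emph{Every orthogonal division is constant on each half-front and diagonal in helicity. The numbers of such divisions are as follows.}
\begin{center}
\begin{tabular}{lcc}
\hline
Field&\quad Orthogonal\quad&\quad Also parity covariant\\
\hline
massive fermion&4&2\\
massless fermion&16&4\\
massive boson, or $j=0$&2&0\\
massless boson with $j\ge1$&4&2\\
\hline
\end{tabular}
\end{center}

\medskip\noindent
(C) \emph{Let $m>0$. For a fermion, all four ranks of a regular admissible division are even. Conversely, any even ranks obeying Eq.~(\ref{rank}) occur in a regular well-posed division, which can be chosen parity covariant if $r'_\tau=r_\tau$. For a boson, no regular admissible division is parity covariant.}

\medskip
Regularity is assumed only in (C). All three proofs use the following principle, taken from the method of limit operators \cite{RRS}. Let $W_n$ and $W_n'$ be unitary maps from a fixed Hilbert space onto $L^2(\Sigma^+;V)$ and $L^2(\Sigma^-;V)$ that tend weakly to zero. Suppose that, strongly,
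\begin{equation}
W_n^\dagger PW_n\to P_0,\qquad W_n'^\dagger QW_n'\to Q_0,\qquad W_n'^\dagger TW_n\to T_0,
\label{limit}
\end{equation}
with $T_0$ unitary. \emph{If $D$ is Fredholm, then $D_0u=(P_0u,Q_0T_0u)$ is bijective onto $\ran P_0\oplus\ran Q_0$.}

To prove this, note that there are finite-rank operators $K,K'$ and a constant $c>0$ such that
\[
\|Du\|\ge c\|u\|-\|Ku\|,\qquad \|D^\dagger z\|\ge c\|z\|-\|K'z\| .
\]
Take $u=W_nu_0$ and $z=(PW_nv_0,QW_n'w_0)$, with $v_0\in\ran P_0$ and $w_0\in\ran Q_0$. The finite-rank terms tend to zero. Also, when unitaries converge strongly to a unitary, so do their adjoints. Hence $D_0$ and $D_0^\dagger$ are both bounded below by $c$, which proves the principle. Equation~(\ref{orth}), when it holds, also passes to the limit.

We apply the principle first to packets that follow a light ray, as is done in control theory \cite{BLR}. Points $X=(a,x)$ and $Y=(b,y)$ with $x\ne y$ lie on a light ray when
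\begin{equation}
4ab+|x-y|^2=0 .
\label{null}
\end{equation}
They then belong to the same sector. We parametrize such \emph{null pairs} by $(a,x,y)$. The maps to $X$ and to $Y$ are submersions. Thus, for almost every null pair, $X$ is a Lebesgue point of $P$ and $Y$ is a Lebesgue point of $Q$. Fix such a pair, and put
\[
k_0=\frac{x-y}{2a},\qquad \xi_0=(|k_0|^2,k_0),\qquad \eta_0=(1,k_0).
\]
With $\xi=(p,k)$, $\eta=(q,k)$ and $F\in L^2(\R^3;V)$, define
\begin{align}
\widehat{W_\epsilon F}(\xi)&=\epsilon^{3/4}e^{ipa-ik\cdot x}F\big(\sqrt\epsilon\,(\xi-\xi_0/\epsilon)\big),\nonumber\\
\widehat{W'_\epsilon F}(\eta)&=\epsilon^{3/4}e^{iqb-ik\cdot y}F\big(\sqrt\epsilon\,(\eta-\eta_0/\epsilon)\big).
\end{align}
These unitaries tend weakly to zero as $\epsilon\to0$. In position space, $W_\epsilon^\dagger PW_\epsilon$ is multiplication by $P(X+\sqrt\epsilon\,\cdot\,)$. It converges strongly to the constant matrix $P(X)$, because $X$ is a Lebesgue point. Likewise $W_\epsilon'^\dagger QW'_\epsilon\to Q(Y)$.

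For $T$, take $F\in C_c^\infty$ and set $\eta=\eta_0/\epsilon+\zeta/\sqrt\epsilon$. At fixed $\zeta$ and small $\epsilon$, Eq.~(\ref{T}) gives
\begin{equation}
(W_\epsilon'^\dagger TW_\epsilon F)(\zeta)=e^{iam^2/q+i\Phi(\eta)}\,\frac Mq\,R_m(k)\,
F\big(\sqrt\epsilon\,[(M^2/q,k)-\xi_0/\epsilon]\big),
\end{equation}
where $\Phi(\eta)=a|k|^2/q-bq-k\cdot(x-y)$. The function $\Phi$ is homogeneous of degree one. It is stationary at $\eta_0$, by Eq.~(\ref{null}) and the choice of $k_0$, so it also vanishes there. The pointwise limit is therefore
\begin{equation}
|k_0|\,e^{i\Phi''(\eta_0)[\zeta,\zeta]/2}\,R_0(\theta)\,F(A\zeta).
\label{packet}
\end{equation}
Here $A$ is the derivative of $(q,k)\mapsto(|k|^2/q,k)$ at $\eta_0$, and $\theta$ is the polar angle of $k_0$. The massless rotation depends only on this angle:
\begin{equation}
R_0(\theta)=R_0(0)\,e^{2i\theta J_3},\qquad R_0(0)|h\rangle=\pm|{-h}\rangle .
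\label{R0}
\end{equation}
Since $|\det A|=|k_0|^2$, the expression (\ref{packet}) has the same norm as $F$. Pointwise convergence together with equality of norms gives convergence in $L^2$. By density, Eq.~(\ref{limit}) holds, and $T_0$ is $R_0(\theta)$ times a scalar unitary.

The limit principle now shows that $v\mapsto(P(X)v,\,Q(Y)R_0(\theta)v)$ is a bijection from $V$ onto $P(X)V\oplus Q(Y)V$. For almost every null pair, therefore,
\begin{equation}
\operatorname{rank}P(X)+\operatorname{rank}Q(Y)=d ,
\label{ray1}
\end{equation}
and in the orthogonal case
\begin{equation}
P(X)=R_0(\theta)^\dagger\,[1-Q(Y)]\,R_0(\theta).
\label{ray2}
\end{equation}

These relations can be solved completely. Regard $x$ and $y$ as complex numbers. Suppose that bounded measurable functions $f,g$ and an integer $n$ satisfy
\begin{equation}
f(X)=e^{in\arg(x-y)}g(Y)
\label{fe}
\end{equation}
for almost every null pair in a sector. \emph{Then $f$ and $g$ equal the same constant if $n=0$, and both vanish if $n\ne0$.}

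Indeed, put $w=(x'-y)/(x-y)$. The points $(a,x)$ and $(a|w|^2,x')$ form null pairs with the same $Y$, so
\begin{equation}
f(a,x)=(w/|w|)^{-n}f(a|w|^2,x').
\label{mob}
\end{equation}
For $x\ne x'$ the map $y\mapsto w$ is a M\"obius transformation. Equation~(\ref{mob}) therefore holds for almost all $(a,x,x',w)$. If $n=0$, it says that $f$ is constant on its half-front. If $n\neq0$, averaging over $\arg w$ gives $f=0$. The assertion about $g$ follows from Eq.~(\ref{fe}).

Applied to Eq.~(\ref{ray1}), this proves Eq.~(\ref{rank}). If $P$ and $Q$ take only the values $0$ and $1$, exactly one half-front must be chosen from each sector. The four choices are the surfaces (\ref{four}). For fermions each is orthogonal, by Eq.~(\ref{Mellin}). This proves (A).

For (B), take the $(h,h')$ matrix element of Eq.~(\ref{ray2}). By Eq.~(\ref{R0}) it has the form (\ref{fe}), with $n=2(h'-h)$. Hence $P$ and $Q$ are constant diagonal matrices $P_\tau$ and $Q_\tau$ on the half-fronts. By Eq.~(\ref{Mellin}), condition (\ref{orth}) is then equivalent to
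\begin{equation}
R_m(k)\,P_\tau\,R_m(k)^\dagger=1-Q_{\tau'}\qquad\text{for all }k\ne0 .
\label{inter}
\end{equation}
This is required for $\tau'=-\tau$ in the case of fermions, and for all $\tau,\tau'$ in the case of bosons. Parity covariance becomes $Q_\tau=P_\tau$.

If $m>0$, letting $k\to0$ gives $1-Q_{\tau'}=P_\tau$. So $P_\tau$ commutes with every $R_m(k)$. The matrices $U_m(k)$ generate $SU(2)$, and Schur's lemma gives $P_\tau=0$ or $1$. The same conclusion is trivial for $j=0$. For fermions the two values $P_\pm$ are independent, which yields the four surfaces (\ref{four}); the last two are parity covariant. For bosons $P_+=P_-$, and only the two whole planes remain.

If $m=0$ and $j>0$, Eq.~(\ref{inter}) reads $Q_{\tau'}=1-\bar P_\tau$, where the bar exchanges the two diagonal entries. There are four choices for each $P_\tau$. Fermions thus have $16$ divisions. Parity imposes $P_-=1-\bar P_+$ and leaves four. Bosons again require $P_+=P_-$ and have four divisions. Two of these obey $P_+=1-\bar P_+$. This completes (B).

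In both massless cases, one parity-covariant solution is
\begin{equation}
P=Q=|j\rangle\langle j|\qquad\text{everywhere}.
\label{chiral}
\end{equation}
It prescribes the $(j,0)$ field on all of $\Sigma^+$ and the $(0,j)$ field on all of $\Sigma^-$. This is the pairing found in Ref.~\cite{SA}, realized as a well-posed problem. Statement (B) shows that a mass destroys its orthogonality. One might still hope to keep it well posed by mixing the components from point to point. Statement (C) excludes every regular mixing of this kind for the Dirac field, and we turn to its proof.

Let $m>0$, and let the division be regular and admissible. The boosts
\[
(W_nu)(a,x)=n^{-1/2}u(a/n,x),\qquad (W_n'w)(b,y)=n^{1/2}w(nb,y)
\]
satisfy $TW_n=W_n'T$ and tend weakly to zero. They replace the projections by $P(na,x)$ and $Q(b/n,y)$. By regularity and dominated convergence, these have strong limits $P_\tau(x)$ and $Q_\tau(y)$ on the half-fronts, with unchanged ranks. By the limit principle, the limiting division is well posed.

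Its data map decomposes over $\lambda$ into operators $D_\lambda$. These operators and their adjoints are strongly continuous in $\lambda$, by Eq.~(\ref{Mellin}). Testing the lower bounds for the data map and its adjoint on shrinking intervals of $\lambda$ shows that every $D_\lambda$ is invertible.

Take $\lambda=0$, where $S(0)=\sigma_2$ for fermions and $S(0)=1$ for bosons. We conclude that the planar map
\[
u\mapsto\big(P_\tau u,\;Q_{\tau'}R_m(k)u\big),\qquad u\in L^2(\R^2;V),
\]
is invertible. Here $k=-i\nabla$, and $\tau'=-\tau$ for fermions while $\tau'=\tau$ for bosons.

Put $r=d-r_\tau$ and $r'=r'_{\tau'}$. Choose measurable isometries $e(x):\C^r\to\ker P_\tau(x)$ and $e'(x):\C^{r'}\to\ran Q_{\tau'}(x)$. Invertibility of the planar map is equivalent to invertibility of $e'^\dagger R_m(k)e$. Translate the origin to a Lebesgue point of both $e$ and $e'$, and define
\begin{equation}
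Z_s=e'(sx)^\dagger\,R_{ms}(k)\,e(sx),\qquad 0\le s<\infty .
\end{equation}
For $s>0$ these operators are unitarily equivalent to one another by dilation. The multipliers $e(sx)$, $e'(sx)$ and $R_{ms}(k)$, and their adjoints, are strongly continuous in $s$, including at $s=0$. It follows that all $Z_s$ and $Z_s^\dagger$ have a common positive lower bound, and that $Z_s^{-1}$ is uniformly bounded and strongly continuous. The operator $Z_0$ is the Fourier multiplier
\begin{equation}
z(\theta)=e'(0)^\dagger R_0(\theta)\,e(0).
\end{equation}
This continuous matrix function must be invertible for every $\theta$. In particular, $r=r'$.

For bosons this says $r_\tau+r'_\tau=2j+1$. Parity covariance would give $r_\tau=r'_\tau$, which is impossible because $2j+1$ is odd. The last assertion of (C) is proved.

For fermions $R_0(\theta+\pi)=-R_0(\theta)$, so $\det z(\theta+\pi)=(-1)^r\det z(\theta)$. The winding number $\nu$ of $\det z$ therefore satisfies
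\begin{equation}
\nu\equiv r\pmod 2 .
\label{mod2}
\end{equation}
We shall show that $\nu=0$. The idea is to twist by a line bundle and spread its curvature over a large region, as in the work of Gromov and Lawson \cite{GL}. The obstruction is akin to the one found by Atiyah and Bott for local elliptic boundary conditions \cite{AB}.

Let $B(x)$ be a smooth rank-one projection in an auxiliary space $\C^2$, constant outside a disc, with Chern number one. We use the following case of the index theorem \cite{index}: the Fourier multiplier $e^{i\theta}=\kappa/|\kappa|$ commutes with $B$ modulo compact operators on $L^2(\R^2;\C^2)$, and its compression to $\ran B$ has index $\pm1$.

By uniform approximation with trigonometric polynomials, the commutator of $B$ with any continuous function of $\theta$ is compact. The loop $z$ is homotopic in $GL_r(\C)$ to $\operatorname{diag}(e^{i\nu\theta},1,\ldots,1)$. Homotopy invariance and additivity of the index give
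\begin{equation}
\iota(0)=\pm\nu,\qquad \iota(s)\equiv\operatorname{index}\big(BZ_sB\big|_{\ran B}\big).
\label{iota}
\end{equation}

To follow $\iota(s)$, write $\rho(x)=B(x)-B(\infty)=\int\hat\rho(\ell)e^{i\ell\cdot x}\,d^2\ell$. Then
\begin{equation}
[R_\mu,B]=\int\hat\rho(\ell)\,e^{i\ell\cdot x}\,[R_\mu(k+\ell)-R_\mu(k)]\,d^2\ell .
\label{comm}
\end{equation}
For $\mu>0$ we have $|\nabla R_\mu(k)|\le C(\mu^2+|k|^2)^{-1/2}$, so
\begin{equation}
\|[R_\mu,B]\|\le C'/\mu .
\label{small}
\end{equation}

The commutator is also compact. The difference in Eq.~(\ref{comm}) is continuous and vanishes as $k\to\infty$, so its product on either side with a function $\chi(x)\in C_c^\infty$ is compact. Choose $\chi$ with $\rho\chi=\rho$. Then $[R_\mu,\rho]=[R_\mu,\rho]\chi+\rho[R_\mu,\chi]$ is a norm-convergent integral of compact operators.

Finally, the commutator is norm continuous in $\mu\ge0$. For $\mu>0$ this is true of $R_\mu$ itself. At $\mu=0$ we use $|R_\mu-R_0|\le C\mu(\mu^2+|k|^2)^{-1/2}$. The H\"older and Hausdorff--Young inequalities then give
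\begin{equation}
\|[R_\mu-R_0,\rho]\|\le C\|\rho\|_{L^4}\|R_\mu-R_0\|_{L^4}\le C''\sqrt\mu .
\end{equation}

Now $B$ commutes with $e$ and $e'$, so $[Z_s,B]=e'(sx)^\dagger[R_{ms},B]\,e(sx)$. A norm-continuous family of compact operators stays norm continuous when it is multiplied on the left by a bounded strongly continuous family. The same holds on the right if the adjoints of that family are strongly continuous. Hence $[Z_s,B]$ is compact and norm continuous on $[0,\infty)$. In particular $\iota(s)$ is defined, and the idempotents
\begin{equation}
\Pi_s=Z_s^{-1}BZ_s=B-Z_s^{-1}[Z_s,B]
\end{equation}
are norm continuous.

Since $Z_s^{-1}$ maps $\ran B$ isomorphically onto $\ran\Pi_s$, the number $\iota(s)$ is the index of $\Pi_s:\ran B\to\ran\Pi_s$. For $t$ near $s$, the operator $\Pi_s$ maps $\ran\Pi_t$ isomorphically onto $\ran\Pi_s$, and $\Pi_s\Pi_t$ is close in norm to $\Pi_s$. Thus $\iota(t)=\iota(s)$, and $\iota$ is constant on $[0,\infty)$.

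By Eq.~(\ref{small}), the block-diagonal operator $BZ_sB+(1-B)Z_s(1-B)$ differs from $Z_s$ by $O(1/ms)$. It is therefore invertible for large $s$, and $\iota(s)=0$. Equations (\ref{iota}) and (\ref{mod2}) now show that $r$ is even. Since $d$ is even, so are $r_\tau=d-r$ and $r'_{-\tau}=r$.

It remains to construct divisions with given even ranks. For fermions the two sectors can be treated separately. In a sector, $T$ is $R_m(k)$ times a scalar unitary at each $k$. Constant projections $P_\tau$ and $Q_{-\tau}$ are therefore well posed there if
\begin{equation}
Q_{-\tau}R_m(k):\ker P_\tau\to\ran Q_{-\tau}
\label{block}
\end{equation}
has an inverse bounded uniformly in $k$.

For half-integer $j$, Wigner's time-reversal operator is antilinear, commutes with rotations, and squares to $-1$. It makes $V$ a vector space over the quaternions $\mathbb H$, on which the rotations act linearly. Write $R_m(k)=R(n)$ with $n=(m,k)/M$. Formula (\ref{U}) defines $R(n)$ on the whole unit sphere $S^2$.

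The case $r=0$ is trivial. For $r=2l>0$, choose a subspace $E\subset V$ of quaternionic dimension $l$. Let $\mathcal L$ be the space of $\mathbb H$-linear maps $L:V\to\mathbb H^l$. Consider the triples consisting of a point $n\in S^2$, a quaternionic line in $E$, and a map $L\in\mathcal L$ such that $LR(n)$ annihilates the line. They form a smooth vector bundle of total real dimension
\[
2+4(l-1)+(\dim\mathcal L-4l)=\dim\mathcal L-2 .
\]
Its projection to $\mathcal L$ has measure zero. Hence there is an $L$ for which $LR(n)$ is injective on $E$ for every $n$.

Let $P_\tau$ project onto $E^\perp$, and let $Q_{-\tau}$ project onto $(\ker L)^\perp$. The map (\ref{block}) is then invertible, uniformly in $k$ because $S^2$ is compact. The ranks are $d-r$ and $r$. If $r'_\tau=r_\tau$, we take for the second sector the parity image of the first. This completes (C).

Spin $3/2$ gives a simple example. Prescribe the helicities $\pm1/2$ on $\Sigma^+_+$ and $\Sigma^-_+$, and the helicities $\pm3/2$ on $\Sigma^+_-$ and $\Sigma^-_-$. This division is parity covariant. In the sector containing $\Sigma^+_+$, the determinant of (\ref{block}) is $(m^6+|k|^6)/M^6\ge1/4$, so the division is well posed. By (B) it is not orthogonal.

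In summary, the proposal of Ref.~\cite{SA} holds in a precise averaged sense. Every admissible parity-covariant division obeys $r_++r_-=d$. Averaged over its two halves, each front therefore carries exactly half of its components. Whether it can do so at every point depends on mass and spin. A massless field of nonzero helicity can be divided by chirality, as in Eq.~(\ref{chiral}). A massive field has a regular division with half of the components at every point if and only if $2j+1$ is divisible by four.

For the massive Dirac field the only even ranks are $0$ and $2$. Its regular admissible divisions are thus the four surfaces (\ref{four}), and parity selects $x^0=\pm|x^3|$. Both dynamical components are then prescribed, on half of each front. We do not know whether regularity can be dropped in (C), and we have not treated interacting fields.

\end{document}
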